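\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand\abs[1]{\lvert #1\rvert}

\title{Twin-width of graphs with a forbidden minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a graph $H$ has $h$ vertices and feedback vertex number $f$, then every graph with no $H$-minor has twin-width at most $(2^fh)^C$, where $C$ is an absolute constant. Apart from the value of $C$, this is best possible for every $H$. It determines up to a polynomial the maximum twin-width of graphs with a forbidden minor, for which Bonnet, Kim, Thomass\'e, and Watrigant gave a bound that is triply exponential in $h$.
\end{abstract}

\maketitle

\section{Introduction}

Two disjoint sets of vertices in a graph $G$ are \emph{homogeneous} if either all or none of the possible edges between them are present. A \emph{merge sequence} of $G$ is a sequence of partitions of $V(G)$ that leads from the partition into singletons to the partition with one part, by merging two parts at a time. The \emph{twin-width} of $G$ is the least $d$ for which there is a merge sequence in which each part of each partition is homogeneous with all but at most $d$ of the other parts. The \emph{feedback vertex number} of a graph is the least number of vertices whose deletion leaves a forest.

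Twin-width was introduced by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{TW1}. One of their main results is that graphs with no $K_t$-minor have twin-width at most $2^{2^{2^{O(t)}}}$. Other proofs that minor-closed classes have bounded twin-width were given by Bonnet, Kim, Reinald, and Thomass\'e~\cite{TW6}, and by Bonnet, Kwon, and Wood~\cite{BKW}, who used the graph minor structure theorem.

These results raised the problem of finding the right bounds for minor-closed classes; see the discussion in~\cite{JP}. Good answers are known for special classes. Planar graphs have twin-width at most $8$~\cite{HJ}, and graphs of Euler genus $g\ge1$ have twin-width $O(\sqrt g)$~\cite{KPS}. Jacob and Pilipczuk~\cite{JP} proved that graphs of tree-width $k$ have twin-width at most $3\cdot2^{k-1}$, and Heinrich and Ra{\ss}mann~\cite{HR} showed that only the adhesion of the tree-decomposition needs to appear in the exponent.

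We consider an arbitrary forbidden minor $H$, with $h$ vertices and feedback vertex number $f$. There are two lower bounds. First, for every $t\ge3$, Bonnet and D\'epr\'es~\cite{BD} constructed a graph with feedback vertex number at most $t$ and twin-width greater than $2^{t-2}$. The feedback vertex number does not increase under taking minors, so for $f\ge4$ this gives a graph with no $H$-minor and twin-width greater than $2^{f-3}$. Second, the Paley graph on $q$ vertices has twin-width $(q-1)/2$~\cite{AHKO}. Taking $q$ to be the largest power of $5$ below $h$, we obtain for $h\ge6$ a graph with no $H$-minor and twin-width at least $(h-5)/10$.

In this paper, we show that these two constructions give the answer up to a polynomial.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every graph $H$ with $h\ge2$ vertices and feedback vertex number $f$, every graph with no $H$-minor has twin-width at most $(2^fh)^C$.
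\end{thm}

Thus the maximum twin-width of graphs with no $H$-minor is $2^{\Theta(f+\log h)}$, and it is polynomial in $h$ precisely when $f=O(\log h)$. For example, it is $2^{\Theta(a)}t^{\Theta(1)}$ for $H=K_{a,t}$ with $a\le t$.

The dependence on $f$ comes from the method by which Lee and Oum~\cite{LO} counted cliques in graphs with no $K_t$-subdivision. They search through the cliques by repeatedly choosing a vertex of minimum degree, as in the work of Kleitman and Winston~\cite{KW}. Each step either shrinks the set of candidates by a constant factor or reveals a very dense subgraph, which can be handled directly. Fox and Wei~\cite{FW} developed this method further. We use it to find one small clique minor that serves a large proportion of a given family of cliques.

\section{Proof of theorem}

Fix $H$ as in Theorem~\ref{thm:main}, and let $G$ be a graph with no $H$-minor. Put $s=\max\{f,1\}$, and let $F$ be a forest obtained from $H$ by deleting $f$ vertices. Then $H$ is a subgraph of the join of $K_s$ and $F$.

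A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. We identify components with their vertex sets. The \emph{neighbors} of a set $X$ are the vertices outside $X$ that are adjacent to some vertex of $X$, and they form the set $N(X)$. Two disjoint sets are \emph{adjacent} if some edge joins them. We say that $X$ is \emph{$K$-rich} if $X\cap K=\emptyset$ and $X$ has at least $2s$ neighbors in $K$.

It is natural to look for a merge sequence in which each part with more than one vertex is adjacent to few other parts. This is not enough, because a vertex of large degree may fail to be homogeneous with many parts. We can repair this by splitting each part according to adjacency to such vertices. Each vertex treated in this way may double the number of classes, so we can afford only about $2s$ of them for each part. Hence we need a sequence in which few parts are rich at the same time.

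The graph may contain arbitrarily many disjoint rich sets. However, we will see that rich sets with few neighbors are arranged along a path, so that they can be merged one after another, and that a highly connected region contains only few disjoint rich sets.

We use four known theorems. The first is due to Kostochka~\cite{Kos} and Thomason~\cite{Tho}.

\begin{thm}\label{thm:density}
There is an integer $d$ with $h\le d=O(h\sqrt{\log h})$ such that every $n$-vertex graph with no $K_h$-minor has at most $dn$ edges.
\end{thm}

A \emph{partial path-decomposition} of a graph $J$ is a path-decomposition of an induced subgraph $J[U]$ such that for each component $C$ of $J-U$, some bag contains $N_J(C)$. It \emph{covers} the vertices of $U$, and we allow $U=\emptyset$. An $F$-minor is \emph{rooted at $T$} if each of its branch sets meets $T$.

\begin{thm}[Hodor, La, Micek, and Rambaud~\cite{HLMR}]\label{thm:rooted}
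Let $F$ be a non-empty forest, let $J$ be a graph, and let $T\subseteq V(J)$. If $J$ has no $F$-minor rooted at $T$, then $J$ has a partial path-decomposition that covers $T$ and whose bags have size at most $2\abs{V(F)}-1$.
\end{thm}

A set $\beta\subseteq V(G)$ is \emph{$k$-unbreakable} if every separation $(U_1,U_2)$ of $G$ with $\abs{U_1\cap U_2}\le k$ satisfies $\abs{\beta\cap U_1}\le k$ or $\abs{\beta\cap U_2}\le k$.

\begin{thm}[Cygan et al.~\cite{Cygan}]\label{thm:lean}
For every $k\ge1$, every graph has a tree-decomposition in which all bags are $k$-unbreakable and adjacent bags share at most $k$ vertices.
\end{thm}

\begin{thm}[Win~\cite{Win}]\label{thm:win}
Let $\Delta\ge2$ and let $J$ be a connected graph. If $J-S$ has at most $(\Delta-2)\abs S+2$ components for every $S\subseteq V(J)$, then $J$ has a spanning tree of maximum degree at most $\Delta$.
\end{thm}

\subsection{Merge sequences with few rich blocks}

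In a partition of $V(G)$, a part with at least two vertices is called a \emph{block}, and a vertex that forms a part by itself is called \emph{free}. Splitting parts by neighborhoods is a familiar device for bounding twin-width~\cite{TW1,JP}. We split each block according to those neighbors that stay free for the longest time.

\begin{lem}\label{lem:reduction}
Let $D,E\ge1$. Suppose that $G$ has a merge sequence in which every partition has the following properties.
\begin{enumerate}[\rm (i)]
\item Each block is adjacent to at most $D$ other parts.
\item For each $K\subseteq V(G)$, at most $E\abs K$ blocks are $K$-rich.
\end{enumerate}
Then $G$ has twin-width at most $2^{2s+1}ED(D+1)$.
\end{lem}

\begin{proof}
Let $\mathcal P_0,\mathcal P_1,\ldots$ be the sequence. Order the vertices linearly so that if $u<v$, then $v$ is free whenever $u$ is free. For a block $B$ of $\mathcal P_i$, let $S_i(B)$ consist of the $2s$ largest free neighbors of $B$, or of all free neighbors if there are fewer. Split each block $B$ into at most $2^{2s}$ classes according to neighborhoods in $S_i(B)$, and call the resulting partition $\mathcal Q_i$.

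Let $B\subseteq B'$ be blocks of $\mathcal P_i$ and $\mathcal P_{i+1}$, and suppose that $u\in S_{i+1}(B')$ is a neighbor of $B$. Then $u\in S_i(B)$, since otherwise $S_i(B)$ would consist of $2s$ neighbors of $B'$ that are larger than $u$ and still free in $\mathcal P_{i+1}$. It follows that $\mathcal Q_i$ refines $\mathcal Q_{i+1}$.

Let $u$ be free in $\mathcal P_i$. We claim that at most $ED(D+1)$ blocks $B$ of $\mathcal P_i$ satisfy $u\in N(B)\setminus S_i(B)$. Let $\mathcal P_j$ be the last partition in which $u$ is free. By (i) applied to $\mathcal P_{j+1}$, the vertex $u$ is adjacent to at most $D+1$ blocks of $\mathcal P_j$. Let $K$ be the set of free vertices of $\mathcal P_j$ adjacent to one of these blocks, so that $\abs K\le D(D+1)$. If $u\in N(B)\setminus S_i(B)$, then $S_i(B)$ consists of $2s$ vertices larger than $u$, and all of them lie in $K$. So $B$ is $K$-rich, and the claim follows from (ii).

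Now pass from $\mathcal Q_i$ to $\mathcal Q_{i+1}$ by merging two parts at a time. Throughout, each block of $\mathcal P_{i+1}$ is a union of at most $2^{2s+1}$ current parts. A part inside such a block is adjacent to at most $2^{2s+1}(D+1)$ parts. By the claim, a free vertex of $\mathcal P_{i+1}$ is homogeneous with all but at most $2^{2s+1}ED(D+1)$ parts.
\end{proof}

\subsection{Capturing cliques}

The following lemma turns neighborhoods into cliques. Arguments of this kind appear, for instance, in~\cite{NSTW,OOW}.

\begin{lem}\label{lem:closure}
Let $J$ be a graph with no $H$-minor, let $S\subseteq V(J)$, and let $\mathcal X$ be a family of disjoint connected sets in $J-S$. Then there are a graph $\Gamma$ on $S$ and a subfamily $\mathcal X_0$ of size at most $d\abs S$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $\Gamma$ is a subgraph of a graph obtained from $J$ by contracting each member of $\mathcal X_0$ into a vertex of $S$.
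\item For each $X\in\mathcal X\setminus\mathcal X_0$, the set $N(X)\cap S$ is a clique of $\Gamma$ of size at most $h-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the edgeless graph on $S$, and consider the members of $\mathcal X$ in turn. If a member has two neighbors in $S$ that are not yet adjacent, then put it in $\mathcal X_0$, contract it into one of them, and add the edge between them. The final graph $\Gamma$ is a minor of $J$, so $\abs{\mathcal X_0}=\abs{E(\Gamma)}\le d\abs S$. The neighbors in $S$ of any other member form a clique of $\Gamma$. If there were $h-1$ of them, then $J$ would have a $K_h$-minor.
\end{proof}

A \emph{system} in a graph is a collection of $s$ disjoint connected sets. It \emph{captures} a clique if each of its sets meets the clique. In that case the sets are pairwise adjacent, so they form a $K_s$-minor. The next proof begins with a minimal counterexample in the manner of Mader~\cite{Mader}, which leads to a graph on at most $s^2$ vertices. There we run the clique search of Lee and Oum~\cite{LO}.

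\begin{lem}\label{lem:capture}
There is an integer $\Lambda=2^{O(s)}$ with the following property. Let $\Gamma$ be an $n$-vertex graph, let $\mathcal C$ be a multiset of cliques of size $s$ in $\Gamma$, and let $\mu$ be a positive integer. If no system captures more than $\mu$ members of $\mathcal C$, then $\abs{\mathcal C}\le\Lambda\mu n$.
\end{lem}

\begin{proof}
For $s=1$ we may take $\Lambda=1$, so assume that $s\ge2$. Let
\[
t=1+\lfloor\log_{10/9}s^2\rfloor,\qquad \nu=\sum_{i=0}^t s^{2i}=2^{O(\log^2s)},\qquad \Lambda=10^s\nu.
\]
Choose a counterexample with $n$ minimum and, subject to this, with $\abs{\mathcal C}$ minimum. Then $\abs{\mathcal C}=\Lambda\mu n+1$, and $\Gamma$ has no isolated vertex.

Every edge lies in more than $\Lambda\mu$ members. Otherwise we could discard these members and contract the edge. The other members would remain cliques of size $s$, and every system in the contracted graph lifts to a system in $\Gamma$ that captures the same members, so we would have a smaller counterexample. Double counting now gives $\abs{E(\Gamma)}\le\binom s2n$. Hence some vertex has degree between $1$ and $s(s-1)$. Its closed neighborhood $V_0$ has at most $s^2$ vertices and contains more than $\Lambda\mu$ members.

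We build a rooted tree whose nodes are labelled by pairs $(Q,L)$, starting with the root $(\emptyset,V_0)$. At a node $(Q,L)$, put $L^*=L$. As long as $\Gamma[L^*]$ has a vertex of degree less than $\frac9{10}\abs{L^*}$, choose a vertex $x$ of minimum degree in $\Gamma[L^*]$, add the child $(Q\cup\{x\},L^*\cap N(x))$, and delete $x$ from $L^*$. When this stops, every vertex of $\Gamma[L^*]$ has degree at least $\frac9{10}\abs{L^*}$.

A node at depth $i$ has $\abs L\le(\frac9{10})^is^2$, so the tree has height at most $t$ and has at most $\nu$ nodes. For a clique $C\subseteq V_0$, start at the root and keep moving to the first child whose new vertex belongs to $C$. We stop at a node with $Q\subseteq C\subseteq Q\cup L^*$. Therefore some node satisfies this condition for a multiset $\mathcal C'$ of more than $10^s\mu$ members. Fix this node and put $j=s-\abs Q$. It suffices to find a system that captures at least $10^{-j}\abs{\mathcal C'}$ members.

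If $j=0$ or $\abs{L^*}\le4j$, then $\mathcal C'$ contains at most $\binom{4j}j\le10^j$ distinct cliques. The vertices of the most frequent one, taken as singletons, form the required system.

Otherwise choose distinct vertices $c_1,\ldots,c_j\in L^*$ uniformly at random, and give each other vertex of $L^*$ an independent uniformly random color from $\{1,\ldots,j\}$. Let $B_i$ consist of $c_i$ and its neighbors of color $i$. These sets and the singletons of $Q$ form a system. Let $C\in\mathcal C'$, and let $x_1,\ldots,x_j$ be an ordering of $C\setminus Q$. Consider the event that, for every $i$, the vertex $c_i$ is a neighbor of $x_i$ outside $C$ and $x_i$ has color $i$. Its probability is at least
\[
\left(\frac{\frac9{10}\abs{L^*}-2j}{\abs{L^*}}\right)^jj^{-j}\ge\left(\frac2{5j}\right)^j.
\]
These events are disjoint for the $j!$ orderings. So $C$ is captured with probability at least $j!(\frac2{5j})^j\ge(\frac2{5e})^j\ge10^{-j}$, and some outcome gives the required system.
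\end{proof}

\subsection{Rich sets along a path}

Define
\[
\pi(\kappa)=d\kappa+2hs\Lambda\kappa^2\qquad\text{and}\qquad p=\pi(2d+1).
\]

\begin{lem}\label{lem:path}
Let $J$ be a graph with no $H$-minor. Let $K$ and $T$ be disjoint sets of vertices such that each vertex of $T$ has at least $s$ neighbors in $K$. Then $J-K$ has a partial path-decomposition that covers $T$ and whose bags have size at most $\pi(\abs K)$.
\end{lem}

\begin{proof}
Let $\kappa=\abs K$; we may assume that $\kappa\ge1$. Lemma~\ref{lem:closure}, applied to the singletons of $T$, gives a graph $\Gamma$ on $K$ and a set $T_0\subseteq T$ of size at most $d\kappa$. Each $v\in T\setminus T_0$ is adjacent to all vertices of some clique $C_v$ of size $s$ in $\Gamma$.

By Lemma~\ref{lem:capture}, every family of such cliques has a proportion of at least $1/(\Lambda\kappa)$ captured by one system. There are at most $\kappa^s<e^{s\kappa}$ distinct cliques, so a greedy choice of at most $s\Lambda\kappa^2$ systems captures them all. Partition $T\setminus T_0$ accordingly into non-empty sets $T_1,\ldots,T_m$ with $m\le s\Lambda\kappa^2$, so that one system captures $C_v$ for all $v\in T_i$.

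The graph $J'=J-K-T_0$ has no $F$-minor rooted at $T_i$. Indeed, such a minor and the corresponding system would give the join of $K_s$ and $F$ as a minor of $J$.

We show by induction on $i$ that $J'$ has a partial path-decomposition covering $T_1\cup\dots\cup T_i$ with bags of size at most $2hi$. For $i=0$, take one empty bag. Given the decomposition for $i-1$, consider each uncovered component $C$ in turn, together with one of the given bags $B$ containing $N_{J'}(C)$. Apply Theorem~\ref{thm:rooted} to $J'[C]$ and $T_i\cap C$, add $B$ to each resulting bag, and insert these bags immediately after $B$. This gives the decomposition for $i$. Finally, add $T_0$ to all bags.
\end{proof}

We need two consequences. The first says that rich sets cannot be highly connected to each other.

\begin{lem}\label{lem:separate}
Let $J$ be a graph with no $H$-minor, and let $K\subseteq V(J)$ have size at most $2d+1$. Let $R_0,\ldots,R_p$ be disjoint connected sets in $J-K$, each with at least $s$ neighbors in $K$. Then there is a union $Z$ of at most $p$ sets, each of which is some $R_i$ or a single vertex outside $R_0\cup\dots\cup R_p$, such that two of the sets $R_i$ lie in different components of $J-K-Z$.
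\end{lem}

\begin{proof}
Contract each $R_i$ to a vertex and apply Lemma~\ref{lem:path} to these $p+1$ vertices. No bag contains all of them, so by the Helly property of intervals two of them share no bag. These two are separated by the intersection of two consecutive bags, which contains neither of them.
\end{proof}

The second consequence deals with rich sets that have few neighbors.

\begin{lem}\label{lem:sweep}
Let $X\subseteq V(G)$ and $A=N(X)$, and suppose that $\abs A\le k$. Then $G[X]$ has a partial path-decomposition with bags of size at most $(k+1)\pi(k)$ that covers a vertex of every connected $A$-rich subset of $X$ with at most $k$ neighbors in $G$.
\end{lem}

\begin{proof}
Consider the inclusion-minimal sets among the connected $A$-rich subsets of $X$ with at most $k$ neighbors. Let $\mathcal P$ be a maximal family of these that are pairwise disjoint and non-adjacent. For $P\in\mathcal P$, choose $x_P\in P$ and put $\partial P=(N(P)\cap X)\cup\{x_P\}$.

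Every minimal set $P'$ meets or is adjacent to some $P\in\mathcal P$. Then either $P'$ meets $N(P)$, or $P'\subseteq P$ and hence $P'=P$. In both cases $P'$ meets $\partial P$. So it suffices to cover all the sets $\partial P$.

Contract each $P\in\mathcal P$ to a vertex in $G[X\cup A]$, and apply Lemma~\ref{lem:path} with $K=A$ and with $T$ the set of contracted vertices. For each uncovered component $C$, fix a bag $B_C$ containing its neighbors outside $A$. Now replace each contracted vertex $P$ by $\partial P$ in every bag. The new bags have size at most $(k+1)\pi(k)$. Let $U$ be their union. We check that they form a partial path-decomposition of $G[X]$.

The vertex $x_P$ lies in the bags that contained $P$. Any other vertex $v\in U$ lies outside all members of $\mathcal P$. If $v$ was already covered, then it shared a bag with each adjacent $P$. If $v$ was in an uncovered component $C$, then each adjacent $P$ was in $B_C$. In all cases the new bags containing $v$ are consecutive.

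The new version of $B_C$ contains $C\cap U$ and all neighbors of $C$ in $X$ outside the members of $\mathcal P$. Hence each edge of $G[U]$ lies in a bag. Finally, a component of $G[X\setminus U]$ either lies in some $P$ and has its neighbors in $U$ inside $\partial P$, or lies in some $C$ and has them inside the new version of $B_C$.
\end{proof}

\subsection{Rich sets in an unbreakable set}

Suppose that many disjoint rich sets have large intersections with one unbreakable set. Then any two of them are joined by many disjoint paths. This does not yet contradict Lemma~\ref{lem:separate}, since a third rich set might meet all of these paths. We show that the paths can be chosen so that this is rare. Put
\[
\lambda=10p^3,\qquad w=p\lambda,\qquad r=2(p^2+1)(p+1)w^3.
\]
The use of minimum separators to order the sets below follows proofs of the grid theorem such as~\cite{DJGT}.

\begin{lem}\label{lem:lanes}
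Let $K\subseteq V(G)$ have size at most $2d+1$, and let $\mathcal R$ be a family of disjoint connected $K$-rich sets. Let $X$ and $Y$ be disjoint sets of size $w$ that avoid all members of $\mathcal R$ and are joined by $w$ disjoint paths in $G-K$. Then these paths can be chosen so that at most $r$ members of $\mathcal R$ meet $\lambda$ or more of them.
\end{lem}

\begin{proof}
Contract edges inside members of $\mathcal R$ for as long as $w$ disjoint paths from $X$ to $Y$ remain in $G-K$. Disjoint paths in the resulting graph lift to disjoint paths that meet the same members. So we may assume that no further contraction is possible. Fix $w$ disjoint paths from $X$ to $Y$, and call them \emph{lanes}. A member is \emph{thick} if it meets at least $\lambda$ lanes. Suppose that more than $r$ members are thick.

\medskip\noindent\emph{Ordering the thick members.}
A \emph{cut} is a set of $w$ vertices that meets all paths from $X$ to $Y$ in $G-K$. It has one vertex on each lane. Each thick member contains an edge, and this edge cannot be contracted, so by Menger's theorem each thick member meets a cut.

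Given cuts $Z$ and $Z'$, let $Z\wedge Z'$ consist of the earlier of their vertices on each lane. This is again a cut. Indeed, suppose that a path from $X$ to $Y$ avoids it. Let $v$ be the first vertex of the path that lies on a lane after the vertex of $Z\wedge Z'$ on that lane, and assume by symmetry that the latter belongs to $Z$. Following the path up to $v$ and then the lane, we reach $Y$ without meeting $Z$, which is impossible. Similarly, the later vertices form a cut $Z\vee Z'$.

Order the cuts lane by lane, and take a maximal chain $X=Z_0<Z_1<\dots<Z_n=Y$. Every vertex $v$ of a cut $Z$ belongs to some $Z_i$. Otherwise $v$ lies strictly between some $Z_i$ and $Z_{i+1}$ on its lane, and $(Z\vee Z_i)\wedge Z_{i+1}$ extends the chain.

If a member avoids $Z_i$, then since it is connected, its vertices on the lanes are all before $Z_i$ or all after $Z_i$. Hence the indices of the cuts $Z_i$ met by a thick member form a non-empty interval. Each index lies in at most $w$ of these intervals, so at least $r/w$ of them are pairwise disjoint. Keep every second one, so that some index lies strictly between any two. We obtain a sequence of $(p^2+1)(p+1)w^2$ thick members such that, on every lane, all vertices of an earlier member precede all vertices of a later one.

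\medskip\noindent\emph{Choosing $p+1$ sets.}
Divide the sequence into $p^2+1$ \emph{stretches}, each of $(p+1)w^2$ consecutive members. In each stretch and for each pair of lanes, mark the first $p+1$ and the last $p+1$ members that meet both lanes, or all of them if there are fewer. Each stretch has an unmarked member. Choose one and call it \emph{central}. Then
\begin{equation}\label{eq:support}
\parbox{0.82\textwidth}{if two lanes meet a central member $R$, then both of them meet $p+1$ members before $R$ and $p+1$ members after $R$ in its stretch.}
\end{equation}

Take a maximal collection of central members in which any two meet at most $p$ common lanes. It has at most $p$ members, because $(p+1)\lambda-\binom{p+1}2p>w$. Hence there is a central member $R^*$ and there are $p+1$ central members, possibly including $R^*$, each of which shares more than $p$ lanes with $R^*$. Call these $p+1$ members \emph{special}.

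Let $R$ be special. On each lane that meets $R$, take the \emph{segment} from its first vertex in $R$ to its last vertex in $R$, and let $R^+$ be the union of $R$ and these segments. The sets $R^+$ are pairwise disjoint, and $R^+$ avoids all other members of the sequence.

Contract each segment in $G[R^+]$ and take a spanning tree. Choose a vertex of the tree whose deletion leaves at most half of the segments in each component. The components can be put in two groups, each containing at most two thirds of the segments. Adding the chosen vertex to each group gives two connected sets with union $R^+$. One of them, say $R'$, has at least $s$ neighbors in $K$. The set $R'$ contains the segments of at least $\lambda/3>p$ lanes, and it is disjoint from at least $\lambda/3-1>p$ of the lanes that meet $R$.

\medskip\noindent\emph{The chosen sets cannot be separated.}
Apply Lemma~\ref{lem:separate} to the $p+1$ sets $R'$. It gives a set $Z$ that consists of some of the sets $R'$ and at most $p$ further vertices. Call a lane or a member \emph{intact} if it contains none of these further vertices. At most $p$ lanes and at most $p$ members are not intact. An intact member of the sequence that is not special is disjoint from $Z$.

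We claim that for each intact lane $L$, all vertices of $L\setminus Z$ lie in one component of $G-K-Z$. The set $L\cap Z$ is a union of segments, so it suffices to get around each of them. Consider one that belongs to a special member $R$. Choose an intact lane $L'$ that meets $R$ and avoids $R'$. By \eqref{eq:support}, the stretch of $R$ has intact members before and after $R$ that meet both $L$ and $L'$. We move from $L$ to $L'$ through the first, follow $L'$, and return to $L$ through the second. Since $R$ is the only special member of its stretch, this detour avoids $Z$ and passes no other segment of $L\cap Z$. This proves the claim.

By \eqref{eq:support} again, two intact lanes that meet the same central member give the same component. Now each set $R'$ that is not contained in $Z$ contains a segment of an intact lane, and some intact lane meets both $R$ and $R^*$. So all such sets $R'$ lie in the component given by the intact lanes that meet $R^*$. This contradicts the choice of $Z$.
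\end{proof}

Put $k_0=w+2d+1$ and $E_1=d+r(p+1)^3$.

\begin{lem}\label{lem:bag}
Let $\beta$ be a $k_0$-unbreakable set and let $K\subseteq V(G)$. Let $\mathcal R$ be a family of disjoint connected $K$-rich sets, each containing more than $k_0$ vertices of $\beta$. Then $\abs{\mathcal R}\le E_1\abs K$.
\end{lem}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:closure} to $K$ and $\mathcal R$. Each subgraph of the resulting graph $\Gamma$ has a vertex of degree at most $2d$. Hence there are $\abs K$ sets of size at most $2d+1$ such that every clique of $\Gamma$ lies in one of them. Passing to one of these sets and to a subfamily, we may assume that $\abs K\le2d+1$ and $n=\abs{\mathcal R}\ge r(p+1)^3$.

Any two members $R$ and $R'$ are joined by $w$ disjoint paths in $G-K$. Otherwise Menger's theorem gives a separation $(U_1,U_2)$ of $G$ of order at most $k_0$ with $R\subseteq U_1$ and $R'\subseteq U_2$. By Lemma~\ref{lem:lanes}, applied to the ends of the paths and to $\mathcal R\setminus\{R,R'\}$, we can choose the paths so that at most $r$ other members meet $\lambda$ or more of them. We say that these members \emph{obstruct} the pair.

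Choose $p+1$ members at random. The expected number of ways in which one chosen member obstructs a pair of chosen members is at most $\binom n2r(\frac{p+1}n)^3<1$. Fix a choice with no obstruction, and apply Lemma~\ref{lem:separate} to it. The resulting set $Z$ separates two chosen members, but it meets at most $p(\lambda-1)<w$ of their paths. This is a contradiction.
\end{proof}

\subsection{Finishing the proof}

Put
\begin{gather*}
k=2k_0,\qquad b=k+(k+1)\pi(k),\qquad \Delta=d(b+1)+3,\\
D_0=8\Delta kd,\qquad D=D_0+b+2,\qquad m=(\Delta+1)\bigl((b+1)k+1\bigr),\\
E_2=2\Delta m(b+1)E_1+m(\Delta+1),\qquad E=(k+1)E_2+4.
\end{gather*}
All our parameters are fixed polynomials in $h$, $s$, $d$, and $\Lambda$, so they are at most $(2^sh)^{O(1)}$. For $K,X\subseteq V(G)$, let $\chi_K(X)=1$ if $\abs{K\cap N(X)}\ge2s$, and let $\chi_K(X)=0$ otherwise.

\begin{prop}\label{prop:merge}
Let $X$ be a connected set with $\abs{N(X)}\le k$. Starting from the partition of $V(G)$ into singletons, we can merge parts inside $X$, two at a time, until $X$ is one part, so that the following hold at all times.
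\begin{enumerate}[\rm (i)]
\item Each block is adjacent to at most $D$ other parts.
\item For each $K\subseteq V(G)$, at most $E\bigl(3\abs{K\cap X}+\chi_K(X)\bigr)$ blocks are $K$-rich.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\abs X$. Let $A=N(X)$, and take the partial path-decomposition given by Lemma~\ref{lem:sweep}. Assign each uncovered component $C$ to a bag containing $N(C)\cap X$. Note that $\abs{N(C)}\le b$.

We go through the bags from left to right, and collect everything that is finished in one part $M$, which is empty at first. At each bag we take its components $C$ in turn, make $C$ into one part as described below, and merge it with $M$. Then we merge with $M$ the vertices of the bag that occur in no later bag. All neighbors of $M$ are free vertices in $A$ or in the current bag, so $M$ is adjacent to at most $b$ parts. While we treat $C$, all vertices of $N(C)$ are free.

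\medskip\noindent\emph{Decomposing $C$.}
Choose a vertex $v_0\in C$, and take a rooted tree-decomposition of $G$ as in Theorem~\ref{thm:lean} with parameter $k_0$. For each vertex of $N(C)\cup\{v_0\}$, select a node whose bag contains it, and then select all least common ancestors of selected nodes. At most $2(b+1)$ nodes are selected, and each component of the rest of the tree is adjacent to at most two of them. So if $W^+$ is the union of the selected bags, then each component of $G-W^+$ has at most $2k_0=k$ neighbors.

It follows that there is an inclusion-minimal set $W$ with $v_0\in W\subseteq W^+\cap C$ such that every component of $G[C\setminus W]$ has at most $k$ neighbors in $G$. Call these components \emph{pieces}. Each piece is smaller than $X$. By Lemma~\ref{lem:sweep},
\begin{equation}\label{eq:poor}
\text{each piece has fewer than $2s$ neighbors in $A$.}
\end{equation}

Let $J$ be the graph on $W$ in which two vertices are adjacent if they are adjacent in $G$ or are neighbors of the same piece. This graph is connected. Let $\emptyset\ne S\subseteq W$. To each component of $J-S$, add the pieces adjacent to it. The resulting sets are disjoint and connected in $G$, and their neighbors lie in $S\cup N(C)$. Each of them that avoids $v_0$ has more than $k\ge h$ neighbors, since otherwise we could remove its vertices from $W$. By Lemma~\ref{lem:closure}, the graph $J-S$ has at most $1+d(\abs S+b)\le(\Delta-2)\abs S$ components. So by Theorem~\ref{thm:win}, $J$ has a spanning tree of maximum degree at most $\Delta$.

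Replace each edge of this tree that is not an edge of $G$ by a path of length two through a suitable piece, regarded as one vertex. Take a spanning tree $\mathcal T$ of the resulting graph. Its nodes are the singletons of $W$ and some of the pieces, and its maximum degree is at most $\Delta$ because $k\le\Delta$. The remaining pieces are called \emph{waiting}.

\medskip\noindent\emph{Merging $C$.}
Whenever all neighbors of an untouched piece are free, we can make it into one part by the induction hypothesis. While this is being done, the piece is called \emph{active}. We first do this, one piece at a time, for the pieces that are nodes of $\mathcal T$. We then contract the edges of $\mathcal T$ one by one, keeping the following properties.
\begin{enumerate}[\rm (a)]
\item The nodes of $\mathcal T$ are connected parts of the current partition, and nodes that are adjacent in $\mathcal T$ are adjacent in $G$. The nodes and the waiting pieces partition $C$.
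\item $\mathcal T$ has maximum degree at most $\Delta$.
\item Each node other than a singleton of $W$ is adjacent in $G$ to at most $D_0$ other nodes and to no waiting piece.
\end{enumerate}

Suppose that $\mathcal T$ has $n\ge2$ nodes. Let $Q$ be the graph on the nodes in which two nodes are adjacent if they are adjacent in $G$ or are adjacent to the same waiting piece. Contract each node to a vertex, and contract each waiting piece into a uniformly random adjacent node. This gives an $n$-vertex minor of $G$ in which each edge of $Q$ appears with probability at least $1/k$. Hence $\abs{E(Q)}\le kdn$.

At least half of the nodes have degree at most $2$ in $\mathcal T$, so at least $n/4$ edges of $\mathcal T$ have such an end. Each node is an end of at most $\Delta$ of these edges. By averaging, one of them, say $Z_1Z_2$, satisfies
\[
\deg_Q(Z_1)+\deg_Q(Z_2)\le\frac{2\Delta kdn}{n/4}=D_0.
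\]
Take in turn the waiting pieces adjacent to $Z_1\cup Z_2$. By (c), their neighbors are free. Make each of them into one part, and merge it into a common part $M'$, which is empty at first. Then merge $Z_1$ with $Z_2$, and merge the result with $M'$. The new part replaces $Z_1$ and $Z_2$ as a node of $\mathcal T$.

Property (a) is clearly preserved. So is (b), because $Z_1$ or $Z_2$ had degree at most $2$. The new node is adjacent to at most $D_0$ other nodes and to no waiting piece, and no other node covered by (c) gains adjacent nodes. So (c) is preserved as well.

We continue until $\mathcal T$ has one node. Waiting pieces can remain only if $\mathcal T$ had one node from the start, and then we absorb them in the same way. Now $C$ is one part.

Blocks inside the active piece satisfy (i) by induction, and no other block is adjacent to that piece. Every other block is a node of $\mathcal T$ or one of at most four further parts: $M$, $M'$, $Z_1\cup Z_2$, and the piece just completed. Each of these is adjacent to at most $D_0+b+2=D$ parts. This proves (i).

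\medskip\noindent\emph{Counting rich blocks.}
We first show that at any time, and for any $K\subseteq V(G)$,
\begin{equation}\label{eq:nodes}
\text{at most $E_2\abs K$ nodes of $\mathcal T$ are $K$-rich.}
\end{equation}
We may assume that $K\ne\emptyset$. Delete the nodes that meet $K$, and root each of the at most $(\Delta+1)\abs K$ remaining trees. Repeatedly remove a lowest node that has at least $m$ $K$-rich nodes among itself and its descendants, together with these descendants. Each removed subtree has between $m$ and $\Delta m$ $K$-rich nodes, and fewer than $m$ are left in each tree.

The union of the nodes of a removed subtree is connected and $K$-rich. Nodes that contain no vertex of $W$ are pieces, so no two of them are adjacent. Hence the union contains at least $m/(\Delta+1)>2(b+1)k_0$ vertices of $W$, and more than $k_0$ of them lie in one selected bag. By Lemma~\ref{lem:bag}, at most $2(b+1)E_1\abs K$ subtrees are removed. This gives \eqref{eq:nodes}.

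Now fix a time and a set $K$. Let $P$ be the active piece, or let $P=\emptyset$ if there is none, and put $x=\abs{K\cap(X\setminus P)}$. A block outside $P$ has all its neighbors in $(X\setminus P)\cup A$. Applying \eqref{eq:nodes} to the intersection of $K$ with this set, we see that at most $E_2(x+k)+4\le E(x+1)$ such blocks are $K$-rich. If $x=0$ and $\chi_K(X)=0$, then none is. In every case their number is at most $E(2x+\chi_K(X))$.

By induction, at most $E(3\abs{K\cap P}+\chi_K(P))$ blocks inside $P$ are $K$-rich. If $\chi_K(P)=1$, then \eqref{eq:poor} shows that $K$ meets $X\setminus P$. So $\chi_K(P)\le x$, and adding the two bounds proves (ii).
\end{proof}

The twin-width of a graph is the maximum of the twin-widths of its components, so we may assume that $G$ is connected. Proposition~\ref{prop:merge} with $X=V(G)$ gives a merge sequence in which each block is adjacent to at most $D$ other parts and, for every $K$, at most $3E\abs K$ blocks are $K$-rich. By Lemma~\ref{lem:reduction}, the twin-width of $G$ is at most
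\[
3\cdot2^{2s+1}ED(D+1)\le(2^sh)^{O(1)}.
\]
Since $s\le f+1$ and $h\ge2$, this proves Theorem~\ref{thm:main}.

\section{Remarks}

Theorem~\ref{thm:main} determines the logarithm of the maximum twin-width of graphs with no $H$-minor up to an absolute constant factor. The constant $C$ given by the proof is large, and we have not tried to reduce it. We do not know whether the bound can be improved to $2^{(1+o(1))f}h^{O(1)}$, which would match the construction of Bonnet and D\'epr\'es in the base of the exponential.

The clique search is what makes the dependence on $f$ single-exponential. Iterating the contraction argument of Lemma~\ref{lem:capture} inside neighborhoods gives only $\Lambda\le(s-1)!$, and hence a bound of $2^{O(f\log f)}h^{O(1)}$ on the twin-width. On the other hand, $\Lambda$ must be exponential in $s$. If $\mathcal C$ consists of all cliques of size $s$ in $K_{s^2}$, then no system captures more than $s^s$ members, and so $\Lambda\ge\binom{s^2}s/s^{s+2}=e^{s-O(\log s)}$.

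Unlike the bound of Lee and Oum on the number of cliques, Theorem~\ref{thm:main} does not extend to forbidden subdivisions. Cubic graphs have no $K_5$-subdivision, and they have unbounded twin-width~\cite{TW2}.

\end{document}
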